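\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\newsection}[1]{\setcounter{equation}{0}\section{#1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\def\qed{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Aq}{\mathscr{A}_q}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

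\title{Poincar\'e duality and real structures for $q$-deformations of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected semisimple compact Lie group of rank $r$ and let $0<q<1$. We construct an equivariant, $(\dim G)^+$-summable spectral triple on $2^{\lfloor r/2\rfloor}$ copies of the $L^2$-space of $G_q$ whose Dirac operator has bounded commutators with both left and right multiplications. It satisfies the first order condition up to operators of order $-1$, and its class in the $K$-homology of $C(G_q)\otimes C(G_q)^{\op}$ implements Poincar\'e duality. Its double has a real structure with the exact commutant property. We also prove that for $r\geq 2$ the spectral triple of Neshveyev and Tuset has no equivariant real structure, even modulo compact operators.
\end{abstract}
\bigskip

{\bf AMS Subject Classification No.:} 58B34, 58B32, 46L87, 19K35.

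{\bf Keywords.} Compact quantum group, spectral triple, Poincar\'e duality, real structure, equivariance.

\newsection{Introduction}

A simply connected compact Lie group $G$ is a spin manifold, and one would like its Drinfeld--Jimbo deformation $G_q$ to be a noncommutative manifold in the sense of Connes (\cite{Con94},\cite{Con95}). The first step is to find a finitely summable equivariant spectral triple with nontrivial $K$-homology class. For $SU_q(2)$ this was done in (\cite{CP03},\cite{DLSSV}). Neshveyev and Tuset (\cite{NT10},\cite{NT11}) did it for every $G_q$, by conjugating the classical Dirac operator with a Drinfeld twist. Guin and Saurabh \cite{GS} did it for $U_q(2)$, with complex $q$, by a concrete formula. Their operator acts on two copies of $L^2(h)$, where $h$ is the Haar state, and it treats one extreme weight vector of each irreducible representation differently from all other weight vectors.

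Connes asks much more of a manifold than nontriviality. The Hilbert space should be a bimodule over the algebra, the two actions should be exchanged by an antiunitary modelled on Tomita's conjugation, and the Dirac operator should define a class over $C(G_q)\otimes C(G_q)^{\op}$ which implements Poincar\'e duality. Some duality class exists, because $C(G_q)$ is $KK$-equivalent to $C(G)$ (\cite{Nag},\cite{NT11}). The difficulty is to represent it by an equivariant Dirac operator, and it is already visible for $SU_q(2)$. Chakraborty and Pal \cite{CP10} proved that in the commutant of $C(SU_q(2))$ only the scalars have bounded commutator with the operator of \cite{CP03}. That triple therefore has no Poincar\'e dual, even rationally in the sense of \cite{Mos}, and they had to modify it to get a fundamental class. In \cite{DLSSV} the commutant property was given up instead, and holds only modulo smoothing operators. As far as we know, nothing of either kind has been proved for $G_q$ in higher rank. This leaves two questions. Is there an equivariant Dirac operator on finitely many copies of $L^2(h)$ which implements Poincar\'e duality between $C(G_q)$ and its Tomita conjugate? Does the approximate real structure of \cite{DLSSV} extend to the triples of Neshveyev and Tuset?

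We show that the answer to the first question is yes for every $G$ (Thms. \ref{triple} and \ref{duality}), and that the answer to the second is no whenever the rank is at least two (Thm. \ref{nogo}). Our operator keeps the shape of those in (\cite{CP03},\cite{GS}), but the distinguished vector is different. A highest weight vector is almost stable under tensoring from the left and a lowest weight vector under tensoring from the right, while neither is stable on the other side. The Cartan product of the two is stable on both sides, up to a shift of the two highest weights. A slowly varying superposition of such products absorbs these shifts, and we use this wave packet in place of the extreme vector.

Some of the ideas have predecessors. Duality classes built from essentially commuting left and right Toeplitz operators go back to Kaminker and Putnam \cite{KP} and, in higher rank, to Popescu and Zacharias \cite{PZ}. The Toeplitz operators that occur here are closely related to the Cartan subproduct systems of Bhattacharjee, Giselsson and Neshveyev \cite{BGN}. Lemma \ref{stable} is an estimate of the kind conjectured there and verified for $SU(n)$, and its proof by quantum traces is in the spirit of work on Poisson boundaries \cite{Tom}. Averaging over the splittings of a highest weight recalls the work of Vaes and Vergnioux \cite{VV} on the Akemann--Ostrand property.

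Sec. \ref{S2} fixes conventions and states the results we quote. Sec. \ref{S3} contains the asymptotics of extreme vectors, and Sec. \ref{S4} those of the wave packets. The Dirac operator is constructed in Sec. \ref{S5} and Poincar\'e duality is proved in Sec. \ref{S6}. In Sec. \ref{S7} we obtain a real structure of $KO$-dimension $\dim G$ by doubling. We then show that the first order condition cannot be made exact, and that in higher rank equivariance cannot be made two-sided. Two matters are not settled here. Doubling multiplies the fundamental class by $2$, and we do not know whether this can be avoided in general. Also, $q$ is real, so the complex parameters of \cite{GS} are not covered.

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\newsection{Preliminaries}\label{S2}

\noindent\textbf{Fundamental class:} Let $(\mathcal A,\mathcal H,\mathcal D)$ be a spectral triple of parity $j$ for a separable nuclear unital $C^*$-algebra $\A$. Suppose that $\A^{\op}$ acts on $\mathcal H$ by operators $b^\circ$ which commute with $\A$ and with the grading, and that $[\mathcal D,b^\circ]$ is bounded for $b\in\mathcal A$. We get a class $[\mathcal D]\in K^j(\A\otimes\A^{\op})$. It is a {\it fundamental class}, or {\it implements Poincar\'e duality}, if Kasparov product with it gives isomorphisms
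\[
KK_*(B_1,\A^{\op}\otimes B_2)\longrightarrow KK_{*+j}(\A\otimes B_1,B_2)
\]
for all separable $B_1,B_2$. This property is invariant under $KK$-equivalence of $\A$. Let $[G]\in K^{\dim G}(C(G))$ be the class of the classical Dirac operator. Its image $[G]_{\rm diag}$ under the diagonal map $G\to G\times G$ is a fundamental class \cite{Kas}.

The {\it first order condition} is $[[\mathcal D,a],b^\circ]=0$. A {\it real structure} is an antiunitary $J$ with $b^\circ=Jb^*J^{-1}$, $J^2=\varepsilon$, $J\mathcal D=\varepsilon'\mathcal DJ$ and, in the even case, $J\gamma=\varepsilon''\gamma J$ for the grading $\gamma$. The signs determine the $KO$-dimension modulo $8$ \cite{Con95}.
\medskip

\noindent\textbf{The quantum group $G_q$:} Let $G$ be simply connected, semisimple and compact, of rank $r\geq1$, with maximal torus $\mathbf T$. We write $\Lambda\subset\mathfrak t^*$ for the weight lattice, $\Lambda_+$ for the dominant weights, $\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, and $Q_+=\sum\mathbb N\alpha_i$. Put $\rho=\sum\varpi_i$ and $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. Short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. There are $N$ positive roots, so $\dim G=2N+r$. Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group.

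A {\it module} is a finite dimensional unitary $U_q(\mathfrak g)$-module $U$ with weight spaces $U[\mu]$, $\mu\in\Lambda$. As in \cite{NT10}, $K_i$ acts on $U[\mu]$ by $q^{(\mu,\alpha_i)/2}$, $F_i=E_i^*$, and
\[
\widehat\Delta(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i .
\]
The automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ reverses $\widehat\Delta$. So each statement about highest weight vectors has a {\it mirror image}, about lowest weight vectors and with the tensor factors reversed.

Let $V_\lambda$ be the irreducible module with highest weight $\lambda$, and let $\kk$ act on $U[\mu]$ by $q^{-2(\mu,\rho)}$. Then
\begin{equation}\label{dim}
d(\lambda):=\Tr_{V_\lambda}(\kk)=q^{-2(\lambda,\rho)}\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}\,.
\end{equation}
For a self-intertwiner $f$ of $U\otimes V_\lambda$, the partial quantum trace is an intertwiner, and hence
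\begin{equation}\label{ptrace}
(\Tr(\kk\,\cdot)\otimes\mathrm{id})(f)=d(\lambda)^{-1}\Tr(\kk f)\,1 .
\end{equation}
Fix highest weight unit vectors $v^+_\lambda$. Apply to $v_\lambda^+$ the highest nonvanishing power of $F_{i_1}$, then that of $F_{i_2}$, and so on, and divide by the norm. This gives a lowest weight unit vector $v^-_\lambda$. Let $T_{\lambda,\nu}:V_{\lambda+\nu}\to V_\lambda\otimes V_\nu$ be the isometric intertwiner with $T_{\lambda,\nu}v^+_{\lambda+\nu}=v^+_\lambda\otimes v^+_\nu$. The coefficients of $\widehat\Delta(F_i^n)$ are positive, so also $T_{\lambda,\nu}v^-_{\lambda+\nu}=v^-_\lambda\otimes v^-_\nu$.
\medskip

\noindent\textbf{The regular representation:} See \cite{NTbook} for the following facts. Put $\U=\prod_\lambda\mathcal B(V_\lambda)$, and write $\omega_X$ for the action of $\omega\in\U$ on a module $X$. The matrix coefficients $u^U_{x,y}(\omega)=\langle\omega y,x\rangle$ span the dense Hopf $*$-algebra $\Aq$ of $\A=C(G_q)$, with product $u_{x,y}u_{x',y'}=u_{x\otimes x',y\otimes y'}$. By the orthogonality relations,
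\[
L^2(h)=\bigoplus_{\lambda\in\Lambda_+}\overline{V_\lambda}\otimes V_\lambda\,,\qquad \bar z\otimes\zeta=d(\lambda)^{1/2}\,u^\lambda_{\kk^{-1/2}z,\zeta}\,.
\]
Let $f:V_\kappa\to U\otimes V_\lambda$ run through the isometries of an orthogonal decomposition into irreducibles. Left multiplication is given by
\begin{equation}\label{mult}
u^U_{x',x}(\bar z\otimes\zeta)=\sum_f\Big(\frac{d(\lambda)}{d(\kappa)}\Big)^{1/2}\,\overline{f^*(\kk^{1/2}x'\otimes z)}\otimes f^*(x\otimes\zeta).
\end{equation}
Right multiplication $M_b$ by $b=u^U_{x',x}$ is given by the same formula with $V_\lambda\otimes U$ in place of $U\otimes V_\lambda$. Let $J_h$ be Tomita's conjugation, and put $b^\circ=J_hb^*J_h$. If $x'$ and $x$ have weights $\mu'$ and $\mu$, then $b^\circ=q^{(\mu+\mu',\rho)}M_b$.

For $\omega\in\U$ let $\partial(\omega)=\bigoplus_\lambda1\otimes\omega_{V_\lambda}$, that is, $\partial(\omega)=(\mathrm{id}\otimes\omega)\Delta$ on $\Aq$. These operators are {\it equivariant}: they commute with the comultiplication, viewed as a left coaction. (In \cite{GS} the two sides are interchanged.) We use the same notation for matrices over $\U$. For modules $U,U'$ define
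\begin{align*}
\nabla'\omega(\lambda)&=\omega_{U\otimes V_\lambda}-1\otimes\omega_{V_\lambda}\,,\qquad\qquad
\nabla''\omega(\lambda)=\omega_{V_\lambda\otimes U'}-\omega_{V_\lambda}\otimes1\,,\\
\nabla^2\omega(\lambda)&=\omega_{U\otimes V_\lambda\otimes U'}-\omega_{U\otimes V_\lambda}\otimes1-1\otimes\omega_{V_\lambda\otimes U'}+1\otimes\omega_{V_\lambda}\otimes1\,.
\end{align*}
Let $\mathbf u=(u^U_{jk})$ and $\mathbf m=(M_{u^{U'}_{jk}})$ be the matrices of left and right multiplications in orthonormal bases. They commute, and they are bounded with bounded inverses. Multiplicativity of $\Delta$ gives
\begin{equation}\label{comm}
[\partial(\omega),\mathbf u]=\mathbf u\,\partial(\nabla'\omega),\qquad [\partial(\omega),\mathbf m]=\mathbf m\,\partial(\nabla''\omega),\qquad [[\partial(\omega),\mathbf u],\mathbf m]=\mathbf u\mathbf m\,\partial(\nabla^2\omega).
\end{equation}

\noindent\textbf{Two quoted results:} Put $c_\nu=u^\nu_{v^+_\nu,v^-_\nu}$, so that $c_\nu c_{\nu'}=c_{\nu+\nu'}$. Let $\pi_i$ be the representation of $\A$ on $\ell^2(\mathbb N)$ given by restriction to $SU_{q_i}(2)$, followed by
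\[
u_{++}e_n=(1-q_i^{2n+2})^{1/2}e_{n+1},\qquad u_{+-}e_n=q_i^ne_n .
\]
Let $\pi=(\pi_{i_1}\otimes\cdots\otimes\pi_{i_N})\Delta^{(N-1)}$ and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The $\beta_k$ are the positive roots.

\begin{thm}[Soibelman; Chap. 3 of \cite{KS}, \cite{NT12}]\label{soib}
Let $0<q<1$.
\begin{enumerate}[$(i)$]
\item The representation $(\pi\otimes\mathrm{res}_{\mathbf T})\Delta$ of $\A$ on $\ell^2(\mathbb N)^{\otimes N}\otimes L^2(\mathbf T)$ is faithful.
\item $\pi(c_\nu)$ multiplies $e_{n_1}\otimes\cdots\otimes e_{n_N}$ by $q^{\sum_kn_k(\nu,\beta_k)}$.
\item Every finite dimensional $*$-representation of $\Aq$ factors through $C(\mathbf T)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Nag}; Sec. 1 of \cite{NT11}]\label{field}
The modules $V_\lambda$ for the parameters $p\in[q,1]$ can be identified as Hilbert spaces so that the generators act continuously in $p$. The algebras $C(G_p)$ then form a continuous field, in which the combinations of matrix coefficients with coefficients in $C[q,1]$ form a dense $*$-algebra of sections. If $\B$ is the algebra of all continuous sections, each evaluation $\ev_p:\B\to C(G_p)$ is a $KK$-equivalence.
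\end{thm}

\newsection{Tensoring an extreme weight vector}\label{S3}

In this section $q$ ranges over an interval $[q_0,1]$ with $q_0>0$. The constants depend on $q_0$ and on the fixed modules $U,U'$, but not on $q$.

Let $I$ be empty or a singleton $\{i\}$, and let $Q_I$ be $0$ or $\mathbb Z\alpha_i$ accordingly. The second case is used only in Sec. \ref{S7}. For $\lambda\in\Lambda_+$ with $\lambda_i=0$ for $i\in I$, put
\[
m(\lambda)=\min_{j\notin I}\lambda_j\,,\qquad \epsilon(\lambda)=\min\big\{q^{m(\lambda)},(1+m(\lambda))^{-1/2}\big\}.
\]
For a module $X$, let $\tp_I(X)$ be the span of the spaces $V[\kappa+\beta]$, $\beta\in Q_I$, where $V$ runs through the irreducible submodules of $X$ and $\kappa$ is the highest weight of $V$. Intertwiners preserve $\tp_I$.

By an {\it $I$-string} we mean a weight line if $I=\emptyset$, and an irreducible $U_{q_i}(\mathfrak{sl}_2)$-submodule spanned by weight vectors if $I=\{i\}$. Decompose $U$ into $I$-strings, and let $n_\mu$ be the number of those with top weight $\mu$. For large $m(\lambda)$, the Brauer--Klimyk formula gives $U\otimes V_\lambda\cong\bigoplus_\mu n_\mu V_{\lambda+\mu}$. In particular,
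\begin{equation}\label{topdim}
\dim\tp_I(U\otimes V_\lambda)=\dim U .
\end{equation}

\begin{lmma}\label{stable}
For $x\in U$ and large $m(\lambda)$, the distance from $x\otimes v^+_\lambda$ to $\tp_I(U\otimes V_\lambda)$ is at most $C\epsilon(\lambda)\|x\|$.
\end{lmma}
\prf We may assume that $x\in U[\mu_0]$. The set $\Omega=(\mu_0+Q_I+Q_+)\setminus(\mu_0+Q_I)$ is stable under addition of $Q_+$ and $Q_I$. Let $p_\Omega$ be the projection of $U\otimes V_\lambda$ onto the components $V_{\lambda+\mu}$ with $\mu\in\Omega$, and let $\Pi_\Omega$ be the projection of $U$ onto the weights in $\Omega$. A vector of weight $\lambda+\mu$ lies in the components with highest weights in $\lambda+\mu+Q_+$. This has two consequences. First, the distance in question is $\|p_\Omega(x\otimes v_\lambda^+)\|$. Second, $p_\Omega$ fixes $\Pi_\Omega U\otimes v^+_\lambda$, so that
\[
Z:=(1\otimes v_\lambda^{+})^*\,p_\Omega\,(1\otimes v^+_\lambda)-\Pi_\Omega\geq0 .
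\]
As $\Pi_\Omega x=0$, we have $\|p_\Omega(x\otimes v^+_\lambda)\|^2=\langle Zx,x\rangle\leq C\Tr(\kk Z)\|x\|^2$. By (\ref{ptrace}),
\[
\Tr(\kk Z)=\sum_{\mu\in\Omega}n_\mu\Big(\frac{d(\lambda+\mu)}{d(\lambda)}-k_\mu\Big),
\]
where $k_\mu$ is the trace of $\kk$ on an $I$-string with top weight $\mu$. Compute $d(\lambda+\mu)/d(\lambda)$ from (\ref{dim}). The factor $q^{-2(\mu,\rho)}$, together with the factor of $\alpha_i$ if $I=\{i\}$, gives exactly $k_\mu$. Every other factor has the form $(1-q^{2n+2k})/(1-q^{2n})$, with $k$ bounded and $n>m(\lambda)$. It differs from $1$ by at most $C(\sum_{j=0}^{n-1}q^{-2j})^{-1}\leq C\epsilon(\lambda)^2$. Hence $\Tr(\kk Z)\leq C\epsilon(\lambda)^2$.\qed

From now until Sec. \ref{S7} we take $I=\emptyset$. For $x\in U[\mu]$ and $y\in U'[w_0\mu']$, define intertwiners
\[
\Phi^x_\lambda:V_{\lambda+\mu}\longrightarrow U\otimes V_\lambda\,,\qquad \Psi^y_\lambda:V_{\lambda+\mu'}\longrightarrow V_\lambda\otimes U'
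\]
as follows. The vector $\Phi^x_\lambda v^+_{\lambda+\mu}$ is the orthogonal projection of $x\otimes v^+_\lambda$ onto the highest weight vectors, and $\Psi^y_\lambda v^-_{\lambda+\mu'}$ is that of $v^-_\lambda\otimes y$ onto the lowest weight vectors. Below, $x$ and $y$ are taken from orthonormal weight bases. Lemma \ref{stable} and its mirror image say that
\begin{equation}\label{lead}
\Phi^x_\lambda v^+_{\lambda+\mu}=x\otimes v^+_\lambda+O(\epsilon(\lambda)),\qquad \Psi^y_\lambda v^-_{\lambda+\mu'}=v^-_\lambda\otimes y+O(\epsilon(\lambda)).
\end{equation}

\begin{lmma}\label{inter}
Statements $(i)$--$(iii)$ and their mirror images hold in operator norm up to $O(\epsilon(\lambda))$, uniformly in $\nu\in\Lambda_+$.
\begin{enumerate}[$(i)$]
\item The $\Phi^x_\lambda$ are isometries with orthogonal ranges, and $\sum_x\Phi_\lambda^x\Phi_\lambda^{x*}=1$.
\item $(1\otimes T_{\lambda,\nu})\Phi^x_{\lambda+\nu}=(\Phi^x_\lambda\otimes1)T_{\lambda+\mu,\nu}$.
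\item $(1\otimes T^*_{\lambda,\nu})(\Phi^x_\lambda\otimes1)=\Phi^x_{\lambda+\nu}T^*_{\lambda+\mu,\nu}$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[$(iv)$] $(\Phi^x_\lambda\otimes1)\Psi^y_{\lambda+\mu}-(1\otimes\Psi^y_\lambda)\Phi^x_{\lambda+\mu'}\to0$ as $m(\lambda)\to\infty$, uniformly in $q$.
\end{enumerate}
\end{lmma}
\prf An intertwiner defined on an irreducible module is a multiple of an isometry, so its norm can be computed on any unit vector. Part $(i)$ thus follows from (\ref{lead}) and (\ref{topdim}). Both sides of $(ii)$ send the highest weight vector to $x\otimes v^+_\lambda\otimes v^+_\nu+O(\epsilon(\lambda))$. By $(i)$ and $(ii)$,
\[
1\otimes T_{\lambda,\nu}=\sum_{x'}(\Phi^{x'}_\lambda\otimes1)\,T\,\Phi^{x'*}_{\lambda+\nu}+O(\epsilon(\lambda)).
\]
Taking adjoints and multiplying by $\Phi^x_\lambda\otimes1$ gives $(iii)$. For $(iv)$, write $\lambda=\lambda'+\lambda''$ with $m(\lambda'),m(\lambda'')\geq\lfloor m(\lambda)/2\rfloor$, and compose with the isometry $1\otimes T_{\lambda',\lambda''}\otimes1$. By $(ii)$ and its mirror image, both terms become $(\Phi^x_{\lambda'}\otimes\Psi^y_{\lambda''})T_{\lambda'+\mu,\lambda''+\mu'}+o(1)$.\qed

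\newsection{Wave packets}\label{S4}

We now fix $q<1$. For $\nu,\kappa\in\Lambda_+$ put
\[
\xi(\nu,\kappa)=T_{\nu,\kappa}^*(v^+_\nu\otimes v^-_\kappa)\in V_{\nu+\kappa}\,.
\]

\begin{lmma}\label{shift}
For $x\in U[\mu]$ and $y\in U'[w_0\mu']$,
\begin{align*}
x\otimes\xi(\nu,\kappa)&=\Phi^x_{\nu+\kappa}\,\xi(\nu+\mu,\kappa)+O(q^{m(\nu)}),\\
\xi(\nu,\kappa)\otimes y&=\Psi^y_{\nu+\kappa}\,\xi(\nu,\kappa+\mu')+O(q^{m(\kappa)}).
\end{align*}
\end{lmma}
\prf By (\ref{lead}), $x\otimes\xi(\nu,\kappa)=(1\otimes T^*_{\nu,\kappa})(\Phi^x_\nu\otimes1)(v^+_{\nu+\mu}\otimes v^-_\kappa)+O(q^{m(\nu)})$. Now apply Lemma \ref{inter}$(iii)$. The second formula is the mirror image of the first.\qed

The errors in Lemma \ref{shift} are absolute, so we need to know that the vectors are not small. This is where $q<1$ is essential.

\begin{lmma}\label{lower}
$\|\xi(\nu,\kappa)\|\geq\prod_{j\geq1}(1-q^{2j})^{N/2}$ for all $\nu,\kappa$.
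\end{lmma}
\prf Put $a_\nu=u^\nu_{v^+,v^+}$. Then $a_\nu c_\kappa=u^{\nu+\kappa}_{v^+,\xi(\nu,\kappa)}$. This is a matrix coefficient of a unitary, so $\|\xi(\nu,\kappa)\|\geq\|a_\nu c_\kappa\|$. By Thm. \ref{soib}$(ii)$, $\pi(c_\kappa)$ fixes $e_0^{\otimes N}$. It is therefore enough to bound the coefficient of $e_{\nu_{i_1}}\otimes\cdots\otimes e_{\nu_{i_N}}$ in $\pi(a_\nu)e_0^{\otimes N}$.

We have $\pi(a_\nu)=\sum\pi_{i_1}(u_{z_0,z_1})\otimes\cdots\otimes\pi_{i_N}(u_{z_{N-1},z_N})$, where $z_0=z_N=v^+_\nu$ and the other $z_k$ run through an orthonormal weight basis. If $z$ and $z'$ have weights $\mu$ and $\mu'$, then $\pi_i(u_{z,z'})$ vanishes unless $\mu'=\mu+n\alpha_i$ for some $n\in\mathbb Z$, and in that case it shifts the basis of $\ell^2(\mathbb N)$ by $\mu_i+n$. By induction on $k$, only the term with all $z_k=v^+_\nu$ contributes to our coefficient. Since $\pi_i(a_\nu)=u_{++}^{\nu_i}$, the coefficient equals $\prod_{k=1}^N\prod_{j=1}^{\nu_{i_k}}(1-q_{i_k}^{2j})^{1/2}$.\qed

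For $\delta\in\Lambda$ put $g_\delta(\nu,\kappa)=\langle\xi(\nu+\delta,\kappa-\delta),\xi(\nu,\kappa)\rangle$.

\begin{lmma}\label{gram}
\begin{enumerate}[$(i)$]
\item $g_\delta=0$ unless $w_0\delta=\delta$, and $|g_\delta(\nu,\kappa)|\leq Cq^{c|\delta|}$ uniformly in $\nu,\kappa$.
\item There are numbers $g(\delta)$ with $g(0)>0$ such that $g_\delta(\nu,\kappa)\to g(\delta)$ whenever $|\nu+\kappa|\to\infty$ with $m(\nu)/|\nu+\kappa|$ and $m(\kappa)/|\nu+\kappa|$ bounded away from zero.
\end{enumerate}
\end{lmma}
\prf $(i)$ The weights of the two vectors differ by $\delta-w_0\delta$, which gives the first claim. Let $w_0\delta=\delta$, and choose $i$ with $|\delta_i|$ maximal. Exchanging the two vectors if necessary, assume that $\delta_i>0$. Under $U_{q_i}(\mathfrak{sl}_2)$, the vectors $v^+_\nu$ and $v^-_\kappa$ generate irreducible modules with highest weights $a=\nu_i$ and $b=-(w_0\kappa)_i$. So $\xi(\nu,\kappa)$ lies in the isotypic components with highest weight $n\leq a+b$. For $v^+_{\nu+\delta}$ and $v^-_{\kappa-\delta}$ the corresponding numbers are $a'=a+\delta_i$ and $b'=b+\delta_i$. Let $p_n$ be the isotypic projection, and let $[\,\cdot\,]$ denote $q_i$-integers. Formula (\ref{ptrace}) for $U_{q_i}(\mathfrak{sl}_2)$ gives
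\[
\|p_n(v^+_{\nu+\delta}\otimes v^-_{\kappa-\delta})\|^2\leq q_i^{a'}\,\frac{[n+1]}{[b'+1]}\leq\frac{q_i^{a'+b'-n}}{1-q_i^2}\,.
\]
The sum over $n\leq a+b$ is at most $Cq^{2\delta_i}$. Since $T^*$ commutes with $p_n$, we get $|g_\delta|\leq Cq^{\delta_i}$.

$(ii)$ Apply Lemma \ref{shift} with $x=v^+_{\varpi_i}$, and use Lemma \ref{inter}$(i)$. We see that adding $\varpi_i$ to $\nu$ changes $g_\delta$ by $O(q^{m(\nu)})$, with a constant depending on $\delta$. Likewise, adding $\varpi_i$ to $\kappa$ changes it by $O(q^{m(\kappa)})$. Hence $g_\delta(n\rho,n\rho)$ has a limit $g(\delta)$. Given $(\nu,\kappa)$, let $n$ be its largest coordinate. It is joined to $(n\rho,n\rho)$ by at most $2rn$ such steps, which change $g_\delta$ by $O(nq^{cn})$ in total. Finally, $g(0)>0$ by Lemma \ref{lower}.\qed

The function $\widehat g(t)=\sum_\delta g(\delta)t^\delta$ is real analytic on $\mathbf T$, and its mean $g(0)$ is positive. Fix $t\in\mathbf T$ with $\widehat g(t)\neq0$. Almost every $t$ will do, and if $w_0=-1$ every $t$ will do. Fix also a nonzero real function $\psi\in C_c^\infty(0,1)$, and put
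\[
\varphi(\nu,\kappa)=\prod_{i=1}^r\psi\Big(\frac{\nu_i}{\nu_i+\kappa_i}\Big).
\]
For regular $\lambda\in\Lambda_+$ and {\it real} parameters $s=(\mu,\mu')\in\mathfrak t^*\times\mathfrak t^*$, define the wave packets
\begin{equation}\label{packet}
\eta_\lambda(s)=\sum_{\nu,\kappa\in\Lambda_+,\ \nu+\kappa=\lambda}t^\nu\,\varphi(\nu+\mu,\kappa+\mu')\,\xi(\nu,\kappa),\qquad \eta_\lambda=\eta_\lambda(0).
\end{equation}
Put $\eta_\lambda=0$ if $\lambda$ is not regular. An {\it inner cone} is a closed cone $\Gamma\subset\mathfrak t^*$ such that $\Gamma\setminus\{0\}$ lies in the open Weyl chamber. We write $\approx$ for equality up to $O(q^{c|\lambda|})$.

\begin{ppsn}\label{wave}
Let $\lambda$ be large and lie in a fixed inner cone, and let $s$ lie in a fixed ball.
\begin{enumerate}[$(i)$]
\item $\|\eta_\lambda(s)\|\geq c|\lambda|^{r/2}$. The derivatives of order $k$ in $s$ of the unit vector $\widehat\eta_\lambda(s)=\eta_\lambda(s)/\|\eta_\lambda(s)\|$ are $O(|\lambda|^{-k})$.
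\item For $x\in U[\mu]$ and $y\in U'[w_0\mu']$,
\[
x\otimes\widehat\eta_\lambda(\mu,\mu')\otimes y\approx t^{-\mu}\,(\Phi^x_\lambda\otimes1)\Psi^y_{\lambda+\mu}\,\widehat\eta_{\lambda+\mu+\mu'}\,.
\]
\end{enumerate}
\end{ppsn}
\prf The sum (\ref{packet}) has $O(|\lambda|^r)$ nonzero terms, and all of them have $m(\nu),m(\kappa)\geq c|\lambda|$. By Lemma \ref{gram}$(i)$ and Schur's test, $\|\sum_\nu z_\nu\,\xi(\nu,\lambda-\nu)\|^2\leq C\sum_\nu|z_\nu|^2$ for all scalars $z_\nu$. Since $\varphi$ is homogeneous of degree $0$, the derivatives of order $k$ of $\eta_\lambda(s)$ are therefore $O(|\lambda|^{r/2-k})$. Next,
\[
\frac{\|\eta_\lambda\|^2}{\lambda_1\cdots\lambda_r}=\sum_\delta\frac{t^\delta}{\lambda_1\cdots\lambda_r}\sum_{\nu+\kappa=\lambda}\varphi(\nu+\delta,\kappa-\delta)\,\varphi(\nu,\kappa)\,g_\delta(\nu,\kappa)\longrightarrow\widehat g(t)\,\|\psi\|_2^{2r}\neq0,
\]
by Lemma \ref{gram}, convergence of Riemann sums, and dominated convergence in $\delta$. This gives the lower bound at $s=0$. The derivative estimates extend it to the ball, and $(i)$ follows.

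Apply Lemma \ref{shift} to each term of (\ref{packet}) and shift the summation index. We get
\[
x\otimes\eta_\lambda(\mu,\mu')\approx t^{-\mu}\,\Phi^x_\lambda\,\eta_{\lambda+\mu}(0,\mu'),\qquad \eta_{\lambda+\mu}(0,\mu')\otimes y\approx\Psi^y_{\lambda+\mu}\,\eta_{\lambda+\mu+\mu'}\,.
\]
By Lemma \ref{inter}$(i)$ the norms of these wave packets agree up to $O(q^{c|\lambda|})$, so we may normalize them.\qed

\newsection{Equivariant Dirac operator}\label{S5}

Let $\Sp=\mathbb C^{2^{\lfloor r/2\rfloor}}$ be an irreducible Clifford module for $\mathfrak t^*$, graded if $r$ is even, with $\cl(\zeta)^*=\cl(\zeta)$ and $\cl(\zeta)^2=|\zeta|^2$. Choose a smooth map $\chi$ from $\mathfrak t^*\setminus\{0\}$ to the unit sphere with three properties. It is homogeneous of degree $0$, it is homotopic to $\zeta\mapsto\zeta/|\zeta|$, and it equals a constant $\zeta_0$ outside an inner cone. Such a map is obtained by collapsing the complement of a small disc in the sphere. For $r=1$, $\chi$ is the sign function and $\zeta_0=-1$. Put $\chi(0)=\zeta_0$.

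Let $P_\lambda$ be the projection of $V_\lambda$ onto $\mathbb C\eta_\lambda$, and let $\ell(\lambda)=|\lambda+\rho|$. We regard $P$ and $\ell$ as elements of $\U$. On $\mathscr H=L^2(h)\otimes\Sp$ define
\begin{equation}\label{dirac}
F=\partial\big(P\otimes\cl(\chi(\lambda))+(1-P)\otimes\cl(\zeta_0)\big),\qquad \D=\partial(\ell)\,F .
\end{equation}
Then $F$ is a self-adjoint unitary, odd if $r$ is even, and $|\D|=\partial(\ell)$. For $SU_q(2)$ we get the operator $\partial(\ell(2P-1))$ on a single copy of $L^2(h)$.

Call a matrix $\omega$ over $\U$ {\it admissible} if, for all $U$ and $U'$, the functions $\nabla'\omega$ and $\nabla''\omega$ are bounded and $\nabla^2\omega(\lambda)=O(\ell(\lambda)^{-1})$.

\begin{lmma}\label{length}
$\ell$ is admissible.
\end{lmma}
\prf The highest weights of $U\otimes V_\lambda\otimes U'$ are at bounded distance from $\lambda$. So each of the four operators $L$ which make up $\nabla^2\ell(\lambda)$ differs from the scalar $\ell(\lambda)$ by $O(1)$. This bounds $\nabla'\ell$ and $\nabla''\ell$. It also gives
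\[
L-\ell(\lambda)=\frac{L^2-\ell(\lambda)^2}{2\ell(\lambda)}+O(\ell(\lambda)^{-1}).
\]
It thus suffices to show that $\nabla^2\mathcal C$ is bounded for the Casimir element $\mathcal C=\ell^2-|\rho|^2$. The $R$-matrix satisfies $\mathcal R^*\mathcal R=\widehat\Delta(q^{\mathcal C})(q^{-\mathcal C}\otimes q^{-\mathcal C})$ (Sec. 1 of \cite{NT10}) and $(\widehat\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23}$. Number the factors of $U\otimes V_\lambda\otimes U'$ by $1,2,3$, and let subscripts of $\mathcal C$ indicate the tensor product on which it acts. Then
\[
q^{\,\mathcal C_{123}-\mathcal C_{12}-\mathcal C_3}=\mathcal R_{23}^*(\mathcal R^*\mathcal R)_{13}\mathcal R_{23}\,,\qquad q^{\,\mathcal C_{23}-\mathcal C_2-\mathcal C_3}=\mathcal R_{23}^*\mathcal R_{23}\,.
\]
The operator $(\mathcal R^*\mathcal R)_{13}$ is positive, invertible and independent of $\lambda$. Hence each of the two displayed operators is at most a constant times the other. The logarithm is operator monotone, so their logarithms differ by a bounded operator. This difference is $(\log q)\,\nabla^2\mathcal C(\lambda)$.\qed

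\begin{lmma}\label{bump}
Let $f(\zeta)=|\zeta+\rho|\,(\cl(\chi(\zeta))-\cl(\zeta_0))$. Then $\omega=(P_\lambda\otimes f(\lambda))_\lambda$ is admissible.
\end{lmma}
\prf The function $f$ vanishes outside an inner cone. For large $\lambda$ outside a slightly bigger inner cone, all three differences vanish. Let $\lambda$ be large and inside the bigger cone. Put $\Xi^{xy}=(\Phi^x_\lambda\otimes1)\Psi^y_{\lambda+\mu}$. By Lemma \ref{inter}$(i)$, $\sum_{x,y}\Xi^{xy}\Xi^{xy*}\approx1$. Since $\Xi^{xy}$ is an intertwiner, Propn. \ref{wave}$(ii)$ gives
\[
\omega_{U\otimes V_\lambda\otimes U'}\approx\sum_{x,y}\Xi^{xy}\,\omega_{V_{\lambda+\mu+\mu'}}\,\Xi^{xy*}\approx\sum_{\mu,\mu'}\Pi_\mu\otimes H_\lambda(\mu,\mu')\otimes\Pi_{w_0\mu'}\,.
\]
Here the $\Pi$'s are the weight projections of $U$ and $U'$, and
\[
H_\lambda(\mu,\mu')=|\widehat\eta_\lambda(\mu,\mu')\rangle\langle\widehat\eta_\lambda(\mu,\mu')|\otimes f(\lambda+\mu+\mu').
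\]
Taking $U$ or $U'$ trivial gives the other terms. So, up to $O(q^{c|\lambda|})$, the operators $\nabla'\omega(\lambda)$, $\nabla''\omega(\lambda)$ and $\nabla^2\omega(\lambda)$ are direct sums of the operators
\[
H_\lambda(\mu,0)-H_\lambda(0,0),\qquad H_\lambda(0,\mu')-H_\lambda(0,0),\qquad H_\lambda(\mu,\mu')-H_\lambda(\mu,0)-H_\lambda(0,\mu')+H_\lambda(0,0),
\]
respectively. By Propn. \ref{wave}$(i)$, the derivatives of order $k$ of $H_\lambda$ are $O(|\lambda|^{1-k})$. The mean value theorem finishes the proof.\qed

\begin{thm}\label{triple}
The triple $(\Aq,\mathscr H,\D)$ is an equivariant, regular, $(\dim G)^+$-summable spectral triple of the same parity as $\dim G$. For all $a,b\in\Aq$ we have $[a,b^\circ]=0$, and the operators
\[
[\D,a],\qquad[\D,b^\circ],\qquad[[\D,a],b^\circ]\,|\D|
\]
are bounded.
\end{thm}
\prf We have $\D=\partial(\ell\otimes\cl(\zeta_0)+\omega)$ with $\omega$ as in Lemma \ref{bump}. So $\D$ is equivariant, and the three operators are bounded by (\ref{comm}) and Lemmas \ref{length} and \ref{bump}. By Weyl's dimension formula, the number of eigenvalues of $|\D|$ below $n$ is comparable to $n^{2N+r}$. Each of $a$, $b^\circ$, $[\D,a]$ and $[\D,b^\circ]$ is a finite sum of bounded operators which shift $\lambda$ by a fixed weight $\mu$. On such an operator, commutation with $|\D|$ is multiplication by the bounded function $\ell(\lambda+\mu)-\ell(\lambda)$. This proves regularity.\qed

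\newsection{Poincar\'e duality}\label{S6}

By Thm. \ref{triple}, $\D$ defines a class $[\D]\in K^r(\A\otimes\A^{\op})$. This section is devoted to the following theorem.

\begin{thm}\label{duality}
The class $[\D]$ implements Poincar\'e duality between $C(G_q)$ and $C(G_q)^{\op}$. More precisely, in $K^r(\B\otimes\B^{\op})$,
\begin{equation}\label{class}
(\ev_q\otimes\ev_q)^*[\D]=\pm(\ev_1\otimes\ev_1)^*[G]_{\rm diag}\,.
\end{equation}
\end{thm}

In particular, the intersection form on $K_*(\A)\times K_*(\A^{\op})$ is unimodular. Also, by \cite{NT11}, the restriction of $[\D]$ to $\A$ is the class of the Neshveyev--Tuset operator, up to sign.

We have no control over the wave packets as $q\to1$. We therefore first express the index pairing through Toeplitz operators, which do have a classical limit.

Let $\Sigma$ be the set of unit vectors in the open chamber. A function $f\in C_0(\Sigma)$ acts on $L^2(h)$ and on $\mathfrak F=\bigoplus_\lambda\overline{V_\lambda}$ by $f(\lambda/|\lambda|)$, and by $0$ if $\lambda$ is not regular. All operators below are norm limits of operators which move $\lambda$ by a bounded amount, so they commute with $C_0(\Sigma)$ modulo compact operators. Write $X\sim Y$ if $(X-Y)f$ is compact for every $f\in C_0(\Sigma)$. Define $W_+,W_-,W:\mathfrak F\to L^2(h)$ on $\overline{V_\lambda}$ by
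\[
W_\pm\bar z=\bar z\otimes v^\pm_\lambda\,,\qquad W\bar z=\bar z\otimes\widehat\eta_\lambda\,,
\]
with $W\bar z=0$ if $\eta_\lambda=0$. Then $W^*W\sim1$ and $WW^*=\partial(P)$. Put
\[
\LL(a)=W_+^*aW_+\,,\qquad \RR(b)=W_-^*b^\circ W_-\,.
\]
The operators $W_\pm$, $\LL(a)$ and $\RR(b)$ make sense for every parameter $p\in[q,1]$. Let $\vartheta_t$ be the automorphism of $\A$ with $\vartheta_t(u_{x',x})=t^{-\mu}u_{x',x}$ for $x$ of weight $\mu$. It is homotopic to the identity, since $\mathbf T$ is connected.

\begin{lmma}\label{toep}
Let $a$ and $b$ be matrix coefficients.
\begin{enumerate}[$(i)$]
\item The restrictions to $\overline{V_\lambda}$ of $aW_+-W_+\LL(a)$, $b^\circ W_--W_-\RR(b)$ and $[\LL(a),\RR(b)]$ tend to zero in norm as $m(\lambda)\to\infty$, uniformly in $p\in[q,1]$.
\item For the parameter $q$, we have $aW\sim W\LL(\vartheta_t(a))$ and $b^\circ W\sim W\RR(b)$.
\end{enumerate}
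\end{lmma}
\prf Let $a=u_{x',x}$ with $x\in U[\mu]$. Suppose that $x\otimes\zeta=\Phi^x_\lambda\zeta'+o(1)$ for unit vectors $\zeta\in V_\lambda$ and $\zeta'\in V_{\lambda+\mu}$. Each $f^*\Phi^x_\lambda$ in (\ref{mult}) is a scalar, and $d(\lambda)/d(\lambda+\mu)\to q^{2(\mu,\rho)}$. So, uniformly over unit vectors $z$,
\begin{equation}\label{leftshift}
a(\bar z\otimes\zeta)=q^{(\mu,\rho)}\,\overline{\Phi^{x*}_\lambda(\kk^{1/2}x'\otimes z)}\otimes\zeta'+o(1).
\end{equation}
The first tensor factor on the right does not depend on $\zeta$. By (\ref{lead}) we may take $\zeta=v^+_\lambda$ and $\zeta'=v^+_{\lambda+\mu}$. This proves the first claim of $(i)$, and it identifies that factor with $\LL(a)\bar z+o(1)$. By Propn. \ref{wave}, in an inner cone we may also take $\zeta=\widehat\eta_\lambda$ and $\zeta'=t^{-\mu}\widehat\eta_{\lambda+\mu}$. This proves the first claim of $(ii)$.

The claims about $b=u_{y',y}$ are proved in the same way. We find that $\RR(b)\bar z$ is a constant multiple of $\overline{\Psi^{y*}_\lambda(z\otimes\kk^{1/2}y')}$, up to $o(1)$. The estimate for $[\LL(a),\RR(b)]$ is now the adjoint of Lemma \ref{inter}$(iv)$.\qed

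By part $(i)$, $\LL$ and $\RR$ are commuting $*$-homomorphisms modulo $\sim$. For each $p$ we thus have a $*$-homomorphism into the Calkin algebra,
\[
\tau_p:C_0(\Sigma)\otimes C(G_p)\otimes C(G_p)^{\op}\longrightarrow\mathcal Q(\mathfrak F),\qquad f\otimes a\otimes b\longmapsto f\,\LL(a)\RR(b).
\]
The map $\chi$ defines a class $\mathsf b\in K_{r-1}(C_0(\Sigma))$. For odd $r$ it is $[\frac12(1+\cl(\chi))]-[\frac12(1+\cl(\zeta_0))]$, and for even $r$ it is the class of the unitary $\cl(\zeta_0)\cl(\chi)$ on $\Sp^+$. Let $\mathrm{ind}:K_1(\mathcal Q)\to\mathbb Z$ be the Fredholm index, and put
\[
\Ind_p(z)=\mathrm{ind}\big(\tau_{p*}(\mathsf b\times z)\big),\qquad z\in K_r(C(G_p)\otimes C(G_p)^{\op}).
\]

\begin{lmma}\label{pair}
Let a separable unital $C^*$-algebra $B$ act on a Hilbert space $\mathcal H$. Let $\theta:C_0(\Sigma)\to\mathcal Q(\mathcal H)$ be a $*$-homomorphism which commutes with the image of $B$, and let $\theta_B:C_0(\Sigma)\otimes B\to\mathcal Q(\mathcal H)$ be the product homomorphism. Let $F'$ be a self-adjoint unitary on $\mathcal H\otimes\Sp$, odd if $r$ is even, which lifts $\cl(\zeta_0)+\theta(\cl(\chi)-\cl(\zeta_0))$. Then
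\[
\langle z,[F']\rangle=\pm\,\mathrm{ind}\big(\theta_{B*}(\mathsf b\times z)\big),\qquad z\in K_r(B),
\]
with a sign depending only on $r$.
\end{lmma}
\prf Let $r$ be odd, let $z$ be the class of a unitary $u$, and let $e=\frac12(1+F')$. The pairing is the index of $eue+1-e$, which represents the product of the commuting elements $e$ and $u$ in $K_1(\mathcal Q)$. The projection $\frac12(1+\cl(\zeta_0))$ commutes with $u$ exactly and contributes $0$. What remains is $\theta_{B*}(\mathsf b\times z)$. Now let $r$ be even, let $z$ be the class of a projection $e$, and let $u$ be the restriction of $\cl(\zeta_0)F'$ to $\mathcal H\otimes\Sp^+$. The pairing is again the index of $eue+1-e$, and $u$ represents $\theta_*(\mathsf b)$.\qed

\begin{lmma}\label{const}
We have $\langle z,[\D]\rangle=\pm\Ind_q(z)$ for $z\in K_r(\A\otimes\A^{\op})$. For $z\in K_r(\B\otimes\B^{\op})$, the number $\Ind_p((\ev_p\otimes\ev_p)_*z)$ does not depend on $p\in[q,1]$.
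\end{lmma}
\prf Apply Lemma \ref{pair} to $F$, with $\theta(f)=f\,WW^*$. By Lemma \ref{toep}$(ii)$, $\theta_B$ is the conjugate by $W$ of $\tau_q\circ(\mathrm{id}\otimes\vartheta_t\otimes\mathrm{id})$. As $\vartheta_t$ acts trivially on $K$-theory, the first claim follows.

Choose $v^+_\lambda$ continuous in $p$. Then $v^-_\lambda$ is also continuous. Let $a$ and $b$ lie in the dense algebra of sections in Thm. \ref{field}. The operators $\LL(a)$ and $\RR(b)$ are uniformly bounded and move $\lambda$ by a bounded amount, and their blocks are continuous in $p$. So they act on the Hilbert $C[q,1]$-module $C([q,1],\mathfrak F)$. The estimates of Lemma \ref{toep}$(i)$ are uniform in $p$. Hence the $\tau_p$ are the evaluations of a single $*$-homomorphism from $C_0(\Sigma)\otimes\B\otimes\B^{\op}$ to the corona algebra of $C([q,1],\mathcal K)$. Its index map takes values in $K_0(C([q,1],\mathcal K))=\mathbb Z$, on which all evaluations agree.\qed

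\begin{lmma}\label{classical}
There is an integer $n$ such that $\Ind_1(z)=n\,\langle z,[G]_{\rm diag}\rangle$ for all $z$.
\end{lmma}
\prf At $p=1$ we have $b^\circ=b$, and $v^-_\lambda=\dot wv^+_\lambda$ for a representative $\dot w\in G$ of $w_0$ which is independent of $\lambda$. So $W_-=\partial(\dot w)W_+$, and $\LL(a)=\RR(a')$, where $a'$ is the right translate of $a$ by $\dot w$. Since $G$ is connected, $\tau_1$ is homotopic to $f\otimes a\otimes b\mapsto f\,\RR(ab)$.

Let $F_-$ be defined as $F$ is in (\ref{dirac}), with $P_\lambda$ replaced by the projection onto $\mathbb Cv^-_\lambda$. By Lemma \ref{toep}$(i)$ it defines a Fredholm module over $C(G)$. By Lemma \ref{pair} with $\theta(f)=f\,W_-W_-^*$, the functional $\pm\Ind_1$ is the pairing with the diagonal image of $[F_-]$. Now $F_-$ commutes with left translations. By Kasparov's equivariant duality \cite{Kas},
\[
KK^G_*(C(G),\mathbb C)\cong K_G^*(T^*G)\cong K^*(\mathbb R^{\dim G}),
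\]
and this group is generated by the Dirac operator. So $[F_-]$ is an integer multiple of $[G]$.\qed

The integer $n$ is most easily found at the other end of the interval.

\begin{lmma}\label{one}
There is $y\in K_r(\A^{\op})$ with $\Ind_q([1]\times y)=\pm1$.
\end{lmma}
\prf In the faithful representation of Thm. \ref{soib}, $c_\nu$ acts as $\pi(c_\nu)$ tensored with the character $w_0\nu$ of $\mathbf T$. So $c_\rho$ is normal, the spectrum of $c_\rho^*c_\rho$ lies in $[0,q^2]\cup\{1\}$, and the spectral projection $e$ at $1$ belongs to $\A$. Moreover the $ec_{\varpi_i}$ are commuting unitaries of $e\A e$. They define a $*$-homomorphism $\iota:C(\mathbb T^r)\to\A^{\op}$.

We have $c_\nu^\circ=M_{c_\nu}$ and $v^-_\lambda\otimes v^-_\nu=T_{\lambda,\nu}v^-_{\lambda+\nu}$. Therefore
\[
\RR(c_\nu)\bar z=\Big(\frac{d(\lambda)}{d(\lambda+\nu)}\Big)^{1/2}q^{-(\nu,\rho)}\,\overline{T^*_{\lambda,\nu}(z\otimes v^+_\nu)}\,.
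\]
The scalar is at most $1$ and tends to $1$ as $m(\lambda)\to\infty$. For $z=v^+_\lambda$ we have $T^*_{\lambda,\nu}(z\otimes v_\nu^+)=v^+_{\lambda+\nu}$. To treat the other weights, consider the maps $X=(1\otimes v^+_\nu)^*T_{\lambda,\nu}$ and $Y=(v^+_\nu\otimes1)^*T_{\nu,\lambda}$ from $V_{\lambda+\nu}$ to $V_\lambda$. They agree on $v^+_{\lambda+\nu}$, and
\[
XF_i=q^{(\nu,\alpha_i)/2}F_iX,\qquad YF_i=q^{-(\nu,\alpha_i)/2}F_iY.
\]
Hence $X=q^{(\nu,\beta)}Y$ on the weight space $\lambda+\nu-\beta$. Taking adjoints, we get $\|T^*_{\lambda,\nu}(z\otimes v^+_\nu)\|\leq q^{(\nu,\beta)}\|z\|$ for $z\in V_\lambda[\lambda-\beta]$.

Let $\Pi$ be the projection of $\mathfrak F$ onto $\bigoplus_\lambda\mathbb C\overline{v^+_\lambda}=\ell^2(\Lambda_+)$. We have shown that $\RR(c_\rho)^*\RR(c_\rho)$ commutes with $\Pi$, is $\sim1$ on its range, and is at most $q^2$ on its kernel. So $\RR(e)\sim\Pi$, and $\RR(ec_\nu)\sim S_\nu\Pi$, where $S_\nu$ is translation by $\nu$. Thus the restriction of $\tau_q$ along $\iota$ agrees, up to zero summands, with the action of $C_0(\Sigma)\otimes C(\mathbb T^r)$ on $\ell^2(\Lambda)$ by multiplications and translations. By Lemma \ref{pair}, $\pm\Ind_q([1]\times\iota_*(\,\cdot\,))$ is the pairing with the Fredholm module $(\ell^2(\Lambda)\otimes\Sp,\cl(\chi(\lambda)))$. By the choice of $\chi$, this module is homotopic to the phase of the Dirac operator of the torus. That operator pairs to $\pm1$ with the top class in $K_r(C(\mathbb T^r))$.\qed

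\noindent\textbf{Proof of Thm. \ref{duality}:} By Thm. \ref{field}, $\B\otimes\B^{\op}$ is $KK$-equivalent to $C(G\times G)$, whose $K$-theory is free \cite{Hod}. By the universal coefficient theorem, its $K$-homology classes are determined by their index pairings. Lemmas \ref{const} and \ref{classical} now give
\[
(\ev_q\otimes\ev_q)^*[\D]=\pm n\,(\ev_1\otimes\ev_1)^*[G]_{\rm diag}\,.
\]
By Lemma \ref{one} the left side takes the value $\pm1$ on some $K$-theory class, so $n=\pm1$. This is (\ref{class}). Since $[G]_{\rm diag}$ is a fundamental class and the evaluations are $KK$-equivalences, $[\D]$ is a fundamental class.\qed

\newsection{Real structures}\label{S7}

Let $\widehat R$ be the unitary antipode of $\U$. The conjugate of a module $X$ is $\overline X$ with $\omega\bar x=\overline{\widehat R(\omega)^*x}$, and the flip identifies $\overline{X\otimes Y}$ with $\overline Y\otimes\overline X$. The algebra $\U$ acts on both factors of $\overline{V_\lambda}\otimes V_\lambda$, and $J_h\omega J_h=\widehat R(\omega)^*$ for both actions.

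\begin{thm}\label{real}
There is a spectral triple on $\mathscr H\oplus\mathscr H$ with all the properties in Thm. \ref{triple} and with a real structure $J$ of $KO$-dimension $\dim G$ such that $Jb^*J^{-1}=b^\circ$. Its class is $2[\D]$. In particular its intersection form is non-degenerate.
\end{thm}
\prf Let $\varepsilon,\varepsilon',\varepsilon''$ be the signs for $KO$-dimension $\dim G$. Let $\mathcal J$ be the tensor product of $J_h$ and a conjugation of $\Sp$. Take the Dirac operator $\D\oplus\varepsilon'\mathcal J\D\mathcal J$, the grading $\gamma\oplus\varepsilon''\mathcal J\gamma\mathcal J$ if $r$ is even, and
\[
J=\begin{pmatrix}0&\varepsilon\mathcal J\\ \mathcal J&0\end{pmatrix}.
\]
The sign relations are immediate. The conjugation $J_h$ normalizes $\partial(\U)$ and exchanges the two algebras, and $[[\D,a],b^\circ]=[[\D,b^\circ],a]$. So the second summand has the properties in Thm. \ref{triple}.

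Its class is obtained from $[\D]$ by passing to the conjugate Hilbert space, exchanging the two algebras, and inserting the signs $\varepsilon'$ and $\varepsilon''$. This operation on $K^r(B\otimes B^{\op})$ is additive and natural in $B$. It fixes $[G]_{\rm diag}$, because the classical Dirac operator has a real structure with these signs. By (\ref{class}) it fixes $[\D]$.\qed

The remaining two results show that our construction cannot be improved in two natural directions. The first concerns the error term in the first order condition.

\begin{ppsn}
Let $\omega$ be a self-adjoint matrix over $\U$ such that $[[\partial(\omega),a],b^\circ]=0$ for all $a,b\in\Aq$. Then $\partial(\omega)$ does not have compact resolvent.
\end{ppsn}
\prf By (\ref{comm}), $\nabla^2\omega(0)=0$. This says that the entries of $\omega-\omega_{V_0}$ are primitive. Their real and imaginary parts generate one-parameter groups of $*$-characters of $\Aq$, which lie in $\mathbf T$ by Thm. \ref{soib}$(iii)$. So these entries vanish on all zero weight spaces, and $\partial(\omega)$ is bounded on an infinite dimensional invariant subspace.\qed

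The second concerns two-sided equivariance. Let $S$ be a module, and let $\A$ act on the first factor of $L^2(h)\otimes S=\bigoplus_\lambda\overline{V_\lambda}\otimes(V_\lambda\otimes S)$. Here $\U$ has two commuting actions, on $\overline{V_\lambda}$ and on $V_\lambda\otimes S$. Call an antiunitary $J$ {\it equivariant} if $J\omega J^{-1}=\widehat R(\omega)^*$ for both actions. The triple of \cite{NT10} lives on such a space, with $S$ a multiple of $V_\rho$, and its Dirac operator commutes with both actions. For $SU_q(2)$, an equivariant $J$ with the commutant property modulo compact operators is constructed in \cite{DLSSV}.

\begin{thm}\label{nogo}
Let $r\geq2$ and $0<q<1$. Suppose that $J$ is an equivariant antiunitary on $L^2(h)\otimes S$ and that $[a,Jb^*J^{-1}]$ is compact for all $a,b\in\Aq$.
\begin{enumerate}[$(i)$]
\item $G_q$ acts trivially on $S$. In particular, no such $J$ exists for the triple of \cite{NT10}.
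\item Every spectral triple on $L^2(h)\otimes S$ whose Dirac operator commutes with both actions, and whose grading, if any, comes from $S$, has zero class in $K^*(\A)$.
\end{enumerate}
\end{thm}
\prf $(i)$ Define $J_0:L^2(h)\otimes S\to\overline S\otimes L^2(h)$ by $J_0(\zeta\otimes s)=\bar s\otimes J_h\zeta$. The unitary $J_0J^{-1}$ intertwines both actions. So it equals $\partial(\sigma)$ for a natural family of unitary intertwiners $\sigma_X:X\otimes S\to\overline S\otimes X$. The hypothesis says that $\partial(\sigma)a\,\partial(\sigma)^*$ commutes with all $b^\circ$ modulo compact operators. Put
\[
e^U_X=\sigma_{U\otimes X}(1_U\otimes\sigma_X^*):U\otimes\overline S\otimes X\longrightarrow\overline S\otimes U\otimes X .
\]
These unitary intertwiners are natural in $U$ and $X$, and
\begin{equation}\label{cocycle}
e^{U'\otimes U}_X=e^{U'}_{U\otimes X}\,(1_{U'}\otimes e^U_X).
\end{equation}
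By the first formula in (\ref{comm}), $\partial(\sigma)\mathbf u\,\partial(\sigma)^*=\mathbf u\,\partial(e^U)$. So $\partial(e^U)$ commutes with all $b^\circ$ modulo compact operators. By the second formula in (\ref{comm}), for every module $Y$,
\begin{equation}\label{central}
\|e^U_{V_\lambda\otimes Y}-e^U_{V_\lambda}\otimes1_Y\|\longrightarrow0\quad\mbox{as }|\lambda|\to\infty .
\end{equation}

Fix $i$, and put $I=\{i\}$ and $\varpi=\rho-\varpi_i$. Since $r\geq2$, we have $\varpi\neq0$. Write $v_n=v^+_{n\varpi}$ and
\[
\phi^U_n=(1\otimes v_n)^*\,e^U_{V_{n\varpi}}\,(1\otimes v_n):U\otimes\overline S\longrightarrow\overline S\otimes U .
\]
By Lemma \ref{stable} and (\ref{topdim}), for any module $Z$ the gap between the subspaces $Z\otimes v_n$ and $\tp_I(Z\otimes V_{n\varpi})$ tends to zero. Intertwiners preserve $\tp_I$, so
\begin{equation}\label{vac}
e^U_{V_{n\varpi}}(z\otimes v_n)=\phi^U_nz\otimes v_n+o(1).
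\end{equation}
Let $\phi^U$ be the limit of $\phi^U_n$ along a free ultrafilter. It is unitary by (\ref{vac}), and it is natural in $U$. It commutes with $E_i$, because $v_n$ is killed by $E_i$ and $F_i$ and is fixed by $K_i$.

We claim that for $z\in U'\otimes\overline S$ and $x\in U$,
\begin{equation}\label{claim}
e^{U'}_{U\otimes V_{n\varpi}}(z\otimes x\otimes v_n)=\phi^{U'}_nz\otimes x\otimes v_n+o(1).
\end{equation}
By Lemma \ref{stable} and naturality, it suffices to fix $\mu$ with $\mu_i\geq0$ and to show that $e^{U'}_X(z\otimes\zeta)=\phi^{U'}_nz\otimes\zeta+o(1)$ for $X=V_{n\varpi+\mu}$ and unit vectors $\zeta\in\tp_I(X)$. Choose $k$ such that $\mu+k\varpi$ is dominant. By comparison of weights, the embedding $T:X\to V_{(n-k)\varpi}\otimes V_{\mu+k\varpi}$ sends $\zeta$ to a vector of the form $v_{n-k}\otimes\zeta'$. So (\ref{central}) and (\ref{vac}) give $e^{U'}_X(z\otimes\zeta)=\phi^{U'}_{n-k}z\otimes\zeta+o(1)$. The case $\mu=0$ of the last formula shows that $\phi^{U'}_{n-k}-\phi^{U'}_n\to0$, and the claim follows.

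From (\ref{cocycle}), (\ref{vac}) and (\ref{claim}) we get $\phi^{U'\otimes U}=(\phi^{U'}\otimes1_U)(1_{U'}\otimes\phi^U)$. A natural family of unitaries with this property is the flip composed with $(\mathrm{id}\otimes\varrho)(u^U)$, where $\varrho$ is a $*$-representation of $\Aq$ on $\overline S$. By Thm. \ref{soib}$(iii)$, $\varrho$ factors through $C(\mathbf T)$. So there are unitaries $k_\mu$ on $\overline S$ with $\phi^U(x\otimes s)=k_\mu s\otimes x$ for $x\in U[\mu]$. Compare the components in $\overline S\otimes x$ of $\phi^UE_i(x\otimes s)$ and $E_i\phi^U(x\otimes s)$. This gives
\[
q^{-(\mu,\alpha_i)/2}\,k_\mu E_i=q^{(\mu,\alpha_i)/2}\,E_ik_\mu\quad\mbox{on }\overline S .
\]
Taking norms with $(\mu,\alpha_i)\neq0$, we find that $E_i=0$ on $\overline S$. Since $i$ was arbitrary, $S$ is trivial.

$(ii)$ By $(i)$, the Dirac operator acts on $\overline{V_\lambda}\otimes V_\lambda\otimes S$ as $1\otimes1\otimes D(\lambda)$. By (\ref{comm}), the matrix function $D$ is Lipschitz on $\Lambda_+$, and the moduli of its eigenvalues tend to infinity. Let $B(\lambda)=D(\lambda)(1+D(\lambda)^2)^{-1/2}$. As $|\lambda|\to\infty$ we then have $B(\lambda)^2\to1$, and $B(\lambda+\mu)-B(\lambda)\to0$ for each fixed $\mu$. Let $B_k$ act on the block $\lambda$ as $B(\lambda+k\rho)$. The operators $B_k^2-1$, $[B_k,a]$ and $B_{k+1}-B_k$ are compact, and their norms tend to zero as $k\to\infty$. So $\bigoplus_{k\geq0}B_k$ and $\bigoplus_{k\geq0}B_{k+1}$ are Fredholm modules which differ by a compact operator. Their classes are equal, and they also differ by $[B_0]$. Hence $[B_0]=0$.\qed

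\end{document}
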